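\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Gh}{\mathrm{Gh}}
\newcommand{\bGh}{\overline{\mathrm{Gh}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\vac}{|0\rangle}
\newcommand{\J}[1]{J^{\{#1\}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
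\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[SUSY and nonSUSY BRST complexes]{SUSY and nonSUSY BRST complexes and\\ the supersymmetries of W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple basic Lie superalgebra with a good grading for an even nilpotent element $F$. First, for an odd $f\in\g_{-1/2}$ with $[f,f]=-2F$, we show that the SUSY BRST complex of $f$ is the tensor product of the ordinary BRST complex of $F$, a free field algebra, and a complex with trivial cohomology. Hence the two reduction functors agree on modules up to free fields. Second, at every non-critical level we classify the supersymmetries of weight $\frac12$ of $W^k(\g,F)$ tensored with any set of free fields of weight $\frac12$. All of them come from such elements $f$, and we give their superconformal vectors explicitly. Finally, we prove that at the critical level no such tensor product has a SUSY structure, so that the isomorphism between SUSY and nonSUSY W-algebras fails there for every $\g$ and $f$.
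\end{abstract}

\maketitle

\section{Introduction}

\subsection{Supersymmetries of vertex algebras}
A SUSY structure on a vertex (super)algebra is an odd derivation $D$ with $D^2=\partial$ \cite{HK}. If the algebra is graded by conformal weight and $D$ raises the weight by $\frac12$, we call $D$ a \emph{supersymmetry}. For the conformal vertex algebras studied here, a supersymmetry is the same thing as an extension of the conformal vector to an $N=1$ superconformal structure (Lemma \ref{lem:inner}).

A \emph{quadratic superspace} is a finite-dimensional superspace $U$ with an even nondegenerate supersymmetric bilinear form. We write $\cF(U)$ for the algebra of free fields of weight $\frac12$ on the parity reversal of $U$. Let $\g$ be a simple basic Lie superalgebra and $k\ne-h^\vee$. The Kac--Todorov construction \cite{KT} gives a supersymmetry of $V^k(\g)\otimes\cF(\g)$, and the result is the SUSY affine vertex algebra $V^k(\bar\g)$.

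\subsection{SUSY and nonSUSY reductions}
The W-algebra $W^k(\g,F)$ is the quantum Hamiltonian reduction of $V^k(\g)$ at an even nilpotent element $F$ \cite{KRW,KW}. The SUSY W-algebra $W^k(\bar\g,f)$ is the reduction of $V^k(\bar\g)$ at an odd nilpotent element $f$ of an $\mathfrak{osp}(1|2)$ subalgebra \cite{MR,MRS}. It has a SUSY structure at every level, and a superconformal vector if $k\neq-h^\vee$ \cite{Song}. Madsen and Ragoucy \cite[Section 3]{MR} gave a physical argument for an isomorphism
\begin{equation}\label{eq:MR}
W^k(\bar\g,f)\simeq W^k(\g,F)\otimes\cF(\g_0^f),\qquad F=-\tfrac12[f,f],
\end{equation}
where $\g_0^f$ is the centralizer of $f$ in degree zero. Genra, Song and Suh \cite{GSS} proved \eqref{eq:MR} for principal $f$ and $k\ne-h^\vee$ by comparing screening operators. Linshaw, Song and Suh \cite{LSS} extended it to arbitrary $f$ at non-critical levels; we refer to \cite[Theorem 3.2]{CKLSS} for their statement.

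These theorems suggest three questions. Does \eqref{eq:MR} come from an isomorphism of complexes, so that it also holds for reductions of modules? Does it account for all supersymmetries of W-algebras? Can the restriction on the level be removed? We answer the first two questions positively and the third negatively. We also give the formula for the superconformal vector in the ordinary W-algebra, which was left open in \cite[Section 4]{GSS}.

\subsection{Outline and main results}
Fix a good grading $\g=\bigoplus_{j\in\frac12\Z}\g_j$ for $F$, and put
\begin{equation}\label{eq:SF}
\cS(F)=\{f\in\g_{-1/2}\mid f\text{ is odd and }[f,f]=-2F\}.
\end{equation}
For the Dynkin grading and $F\neq 0$, the elements of $\cS(F)$ are the odd nilpotent elements that extend the $\mathfrak{sl}_2$-triple of $F$ to $\mathfrak{osp}(1|2)$ (Remark \ref{rem:Dynkin}). In Sections \ref{sec:W} and \ref{sec:SUSY} we recall the ordinary reduction functor $H_F$ and the SUSY reduction functor $H_f$. In Section \ref{sec:complex} we compare their complexes.

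\begin{thm}[Theorem \ref{thm:gauge} and Corollary \ref{cor:functor}]\label{thm:A}
Let $f\in\cS(F)$. There is an automorphism of the free field part of the SUSY BRST complex, independent of $k$, which transforms the SUSY differential into the sum of the ordinary differential and a Koszul differential. For every $k\in\C$ and every $V^k(\g)$-module $M$, it induces natural isomorphisms
\begin{equation*}
H^n_f\big(M\otimes\cF(\g)\big)\simeq H^n_F(M)\otimes\cF(\g_0^f),\qquad n\in\Z.
\end{equation*}
\end{thm}

The special case $M=V^k(\g)$, with $k\neq-h^\vee$ and the Dynkin grading, is the theorem of \cite{GSS,LSS}. Our proof does not use that theorem. The splitting of the fields follows \cite[Section 3]{MR}, where the superfluous fields are discarded by passing to a quotient. We decouple them instead by successive gauge transformations, in the manner of deformation theory \cite{GM}. Automorphisms of BRST complexes were used for a different purpose in \cite{ACF}.

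In Section \ref{sec:class} we prove the converse of \eqref{eq:MR}.

\begin{thm}[Proposition \ref{prop:formula} and Theorem \ref{thm:class}]\label{thm:B}
Let $k\neq-h^\vee$. Each $f\in\cS(F)$ gives a supersymmetry $D_f$ of $W^k(\g,F)\otimes\cF(\g_0^f)$, with superconformal vector \eqref{eq:Gf}. For any quadratic superspace $U$, every supersymmetry of $W^k(\g,F)\otimes\cF(U)$ is uniquely of the form
\begin{equation*}
D_f\otimes1+1\otimes D',
\end{equation*}
for an element $f\in\cS(F)$, an isometric embedding $\g_0^f\hookrightarrow U$ with orthogonal complement $U'$, and a supersymmetry $D'$ of $\cF(U')$.
\end{thm}

Thus the odd element $f$ is necessary, and none of the free fields in \eqref{eq:MR} can be omitted. Section \ref{sec:crit} treats the critical level, with no assumption on the weight of $D$.

\begin{thm}[Theorem \ref{thm:crit}]\label{thm:C}
For every $\g$, $F$ and $U$, the vertex algebra $W^{-h^\vee}(\g,F)\otimes\cF(U)$ has no SUSY structure. In particular, \eqref{eq:MR} holds if and only if $k\neq-h^\vee$.
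\end{thm}

Taking $U=0$ in the last two theorems, we obtain the following criterion.

\begin{cor}[Corollary \ref{cor:criterion}]
The W-algebra $W^k(\g,F)$ has a supersymmetry if and only if $k\ne-h^\vee$, $\cS(F)\neq\emptyset$ and $\dim\g_0=\dim\g_{1/2}$.
\end{cor}

\section{W-algebras and their leading terms}\label{sec:W}

We work over $\C$. The parity of $a$ is $p(a)$, and juxtaposition in a vertex algebra means the normally ordered product. \emph{Dual bases} $\{e_r\},\{e^r\}$ of a quadratic superspace are homogeneous and satisfy $(e_r|e^s)=\delta_{rs}$, so that $u=\sum_r(u|e^r)e_r$.

For a vertex algebra $V$, the space $V/\partial V$ is a Lie superalgebra under $a_{(0)}b$. We write $a\equiv b$ if $a-b\in\partial V$. In this case $a_{(0)}=b_{(0)}$ on every $V$-module. The quotient $R_V=V/V_{(-2)}V$ is a Poisson superalgebra with $\{a,b\}=a_{(0)}b$, and derivations of $V$ act on it. For the freely generated vertex algebras below, $R_V$ is the polynomial superalgebra on the generators and $\Ker\partial=\C\vac$.

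\subsection{Definitions}
Let $\g$ be a simple basic Lie superalgebra with invariant form $(\cdot|\cdot)$, and put $\kappa=k+h^\vee$. Let $(x,F)$ be a good pair. This means that $x$ and $F$ are even, $\ad x$ defines a grading $\g=\bigoplus_{j\in\frac12\Z}\g_j$, $F\in\g_{-1}$, and the centralizer $\g^F$ lies in $\g_{\le0}$. Then the form $(F|[a,b])$ on $\g_{1/2}$ is nondegenerate, and
\begin{equation}\label{eq:dim}
\g^F\simeq\g_0\oplus\g_{1/2}
\end{equation}
as superspaces \cite[Section 1]{KW}. Put $\n=\g_{>0}$ and $\n_-=\g_{<0}$. Choose a basis $\{u_i\}$ of $\n$ with $u_i\in\g_{m_i}$ of parity $p_i$, and write $[u_i,u_j]=\sum_lc_{ij}^lu_l$. Define $u^i\in\n_-$ by $(u_i|u^j)=\delta_{ij}$.

Let $\Gh$ be the free field algebra generated by $\varphi_i,\varphi^i$ of parity $p_i+1$, with $[\varphi_i{}_\lambda\varphi^j]=\delta_{ij}$. Let $\Phi(\g_{1/2})$ be generated by $\Phi_a$, $a\in\g_{1/2}$, of parity $p(a)$, with $[\Phi_a{}_\lambda\Phi_b]=(F|[a,b])$. We set $\Phi_{u_i}=0$ if $m_i>\frac12$. In $C^k(\g,F)=V^k(\g)\otimes\Phi(\g_{1/2})\otimes\Gh$, consider
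\begin{align}
d_{\rm st}&=\sum_i(-1)^{p_i}u_i\varphi^i+\sum_l\varphi_l\,q^l,\qquad
q^l=-\frac12\sum_{i,j}(-1)^{p_ip_l}c_{ij}^l\varphi^i\varphi^j,\label{eq:dst}\\
d_F&=d_{\rm st}+\sum_i(F|u_i)\varphi^i+\sum_i\varphi^i\Phi_{u_i}.\label{eq:dF}
\end{align}
Then $[d_F{}_\lambda d_F]=0$ \cite[Theorem 2.1]{KRW}. For a $V^k(\g)$-module $M$, put
\begin{equation*}
H_F^\bullet(M)=H^\bullet\big(M\otimes\Phi(\g_{1/2})\otimes\Gh,\ Q_F\big),\qquad Q_F=(d_F)_{(0)}.
\end{equation*}
The degree is the \emph{charge}, which is $1$ on $\varphi^i$ and $-1$ on $\varphi_i$. The W-algebra is $W=W^k(\g,F)=H_F^\bullet(V^k(\g))$. It is graded by the conformal weight $\Delta$, where
\begin{equation*}
\Delta(a)=1-j\quad(a\in\g_j),\qquad\Delta(\Phi_a)=\tfrac12,\qquad\Delta(\varphi^i)=m_i,\qquad\Delta(\varphi_i)=1-m_i.
\end{equation*}

Let $J^{(a)}$ be the building blocks of \cite[(2.4)]{KW}. The difference $J^{(a)}-a$ is a linear combination of the $\varphi_i\varphi^j$. The elements $J^{(a)}$ $(a\in\g_{\le0})$, $\Phi_a$ and $\varphi^i$ freely generate a $Q_F$-stable subalgebra $C_+$. Its charge zero part $C_+^0$ is the tensor product of an affine vertex algebra of $\g_{\le0}$ and $\Phi(\g_{1/2})$. Finally, let $S=\frac12\sum_ra^ra_r\in V^k(\g)$ be the Segal--Sugawara vector, where $\{a_r\},\{a^r\}$ are dual bases of $\g$. We will use the following results.

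\begin{thm}[{\cite[Sections 2 and 4]{KW}}]\label{thm:KW}\leavevmode
\begin{enumerate}[(1)]
\item $H_F^n(V^k(\g))=0$ for $n\ne0$, and $W=\Ker Q_F|_{C_+^0}$.
\item There is an even linear map $\g^F\to W$, $a\mapsto\J a$, which takes a homogeneous basis to a set of free generators. For $a\in\g^F_{-j}$, the element $\J a$ has weight $1+j$, and $\J a-J^{(a)}$ is a normally ordered polynomial in the $\Phi_c$, the $J^{(b)}$ with $b\in\g_{-s}$, $0\le s<j$, and their derivatives.
\item $Q_F\varphi_i=J^{(u_i)}+(F|u_i)+(-1)^{p_i}\Phi_{u_i}$. For odd $v\in\n_-$, the following holds in $R_{C_+}$ modulo the ideal generated by the $\Phi_a$:
\begin{equation*}
Q_FJ^{(v)}=\sum_i([F,v]|u_i)\varphi^i-\sum_i\varphi^iJ^{([v,u_i]_{\le0})}.
\end{equation*}
Here the subscript denotes the projection onto $\g_{\le0}$.
\item If $\kappa\ne0$, then $W$ has a conformal vector $L$ with $L_0=\Delta$. It is represented by the sum of $\kappa^{-1}S$ and terms containing a derivative. For $a\in\g_0^F$,
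\begin{equation*}
L_1\J a=\epsilon(a)\vac,\qquad\epsilon(a)=\str_{\n}(\ad a)-2\kappa(a|x).
\end{equation*}
\end{enumerate}
\end{thm}

In particular $W_{1/2}=0$, while $W_1$ and $W_{3/2}$ consist of the $\J a$ with $a\in\g_0^F$ and $a\in\g^F_{-1/2}$, respectively. Closed formulas for these elements are given in \cite[Theorem 2.1(a),(d)]{KW}.

\subsection{Leading terms}
Let $P=R_{C_+^0}$. It is the polynomial superalgebra on $\g_{\le0}\oplus\Phi_{\g_{1/2}}$, with
\begin{equation*}
\{a,b\}=[a,b],\qquad\{\Phi_a,\Phi_b\}=(F|[a,b]),\qquad\{a,\Phi_b\}=0.
\end{equation*}
Define $\ev\colon C^k(\g,F)\to R_{C^k(\g,F)}\to P$, where the second arrow is the algebra homomorphism which fixes $\g_{\le0}$ and the $\Phi_a$, kills $\varphi_i$ and $\varphi^i$, and sends $u_i$ to $-(F|u_i)-(-1)^{p_i}\Phi_{u_i}$.

\begin{lem}\label{lem:ev}\leavevmode
\begin{enumerate}[(1)]
\item $\ev\circ Q_F=0$, and $\ev$ induces a Poisson homomorphism $R_W\to P$.
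\item For $w\in R_W$, let $\ell(w)$ be the linear term of $\ev(w)$. Then $\ell(w)\in\g^F$, $\ell(\J a)=a$, and $\ell(\{v,w\})=[\ell(v),\ell(w)]$.
\item $\ev(S)$ is a nonzero polynomial with linear term $-F$. Hence $\ell(L)=-F/\kappa$ if $\kappa\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $Q_F$ is a derivation, it suffices to check $\ev\circ Q_F=0$ on generators. For $\varphi_i$ this is Theorem \ref{thm:KW}(3). The other generators are sent by $Q_F$ to elements of positive charge, and $\ev$ kills these. On $C_+^0\supset W$, the map $\ev$ is the canonical projection onto $R_{C_+^0}$, so it respects the brackets.

(2) By Theorem \ref{thm:KW}(2) and homogeneity, $\ev(\J a)-a$ has no constant or linear term. This gives the first two claims. In particular, no $\ev(w)$ has a linear term in the $\Phi_a$. Therefore only the bracket of the two linear terms contributes to the linear term of $\{\ev(v),\ev(w)\}$.

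(3) We have $\ev(S)=-F-\sum_i(-1)^{p_i}u^i\Phi_{u_i}+\frac12\sum_ra^ra_r$, where the last sum runs over dual bases of $\g_0\neq0$.
\end{proof}

\section{SUSY W-algebras}\label{sec:SUSY}

\subsection{Free fields and SUSY affine vertex algebras}
For a quadratic superspace $U$, the vertex algebra $\cF(U)$ is generated by $\psi_a$, $a\in U$, of parity $p(a)+1$, with
\begin{equation*}
[\psi_a{}_\lambda\psi_b]=(b|a).
\end{equation*}
Its standard conformal vector makes each $\psi_a$ primary of weight $\frac12$, and has image zero in $R_{\cF(U)}$. If $U$ is a Lie superalgebra and the form is invariant, put
\begin{equation}\label{eq:theta}
\theta_a=\frac{(-1)^{p(a)}}2\sum_r\psi_{[a,e_r]}\psi_{e^r},\qquad\text{so that}\qquad[\theta_a{}_\lambda\psi_b]=(-1)^{p(a)}\psi_{[a,b]}.
\end{equation}
For $U=\g$, the $\theta_a$ are currents of level $h^\vee$.

When $\kappa\ne0$, we fix a square root of $\kappa$. The zero mode $D$ of the Kac--Todorov vector
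\begin{equation}\label{eq:KT}
G^{\g}=\kappa^{-1/2}\sum_r\psi_{a^r}\big(a_r+\tfrac13\theta_{a_r}\big)\in V^k(\g)\otimes\cF(\g)
\end{equation}
satisfies $D^2=\partial$ and $D\psi_a=\kappa^{-1/2}(a+\theta_a)$. The assignment $\bar a=\kappa^{1/2}\psi_a$ identifies $V^k(\bar\g)$ with $V^k(\g)\otimes\cF(\g)$; see \cite{KT,HK} and \cite[Section 1.1]{GSS}.

\subsection{The SUSY BRST complex}\label{subsec:SUSYcomplex}
Let $f\in\cS(F)$. Let $\bGh$ be the free field algebra generated by $\beta_i,\gamma^i$ of parity $p_i$, with $[\gamma^i{}_\lambda\beta_j]=\delta_{ij}$. Put
\begin{equation*}
\cG=\cF(\g)\otimes\Gh\otimes\bGh,\qquad\cC^k=V^k(\g)\otimes\cG.
\end{equation*}
The charges of $\psi_a,\gamma^i,\beta_i$ are $0,1,-1$. We extend $\Delta$ to $\cC^k$ by
\begin{equation*}
\Delta(\psi_a)=\tfrac12-j\quad(a\in\g_j),\qquad\Delta(\gamma^i)=\tfrac12+m_i,\qquad\Delta(\beta_i)=\tfrac12-m_i.
\end{equation*}
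The SUSY BRST element is the following odd element of charge $1$ and weight $1$:
\begin{equation}\label{eq:df}
\begin{aligned}
\bd_f&=d_{\rm st}+\sum_i(-1)^{p_i}\theta_{u_i}\varphi^i+\Theta-\sum_i\big(\psi_{u_i}-(f|u_i)\big)\gamma^i,\\
\Theta&=-\sum_{i,j,l}(-1)^{p_l(p_i+1)}c_{ij}^l\,\beta_l\gamma^i\varphi^j.
\end{aligned}
\end{equation}
It is the element \eqref{eq:dst} for the positively graded Lie superalgebra $\n\oplus\bar\n$, in which $[u,\bar v]=(-1)^{p(u)}\overline{[u,v]}$ and $[\bar u,\bar v]=0$. Here $u$ and $\bar u$ act by the level zero currents $u+\theta_u$ and $\psi_u-(f|u)$, and the ghosts of $\bar u_i$ are $\varphi_{\bar\imath}=-\beta_i$ and $\varphi^{\bar\imath}=(-1)^{p_i}\gamma^i$. The usual BRST computation, as in \cite[Theorem 2.1]{KRW}, therefore gives $[\bd_f{}_\lambda\bd_f]=0$ for every $k$. For a $V^k(\g)\otimes\cF(\g)$-module $N$, put
\begin{equation*}
H_f^\bullet(N)=H^\bullet\big(N\otimes\Gh\otimes\bGh,\ Q_f\big),\qquad Q_f=(\bd_f)_{(0)}.
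\end{equation*}

Now let $\kappa\ne0$. We extend $D$ to $\cC^k$ as the zero mode of
\begin{equation}\label{eq:Gprime}
G^{\cC}=G^\g+\sum_i\Big(\kappa^{-1/2}\varphi_i\gamma^i+\kappa^{1/2}(-1)^{p_i}(\partial\beta_i)\varphi^i\Big),
\end{equation}
which has weight $\frac32$ and charge $0$. Then $D\varphi^i=\kappa^{-1/2}\gamma^i$, $D\beta_i=\kappa^{-1/2}\varphi_i$ and $D^2=\partial$. The Leibniz rule gives
\begin{equation}\label{eq:Dd}
\bd_f=Dd,\qquad d=\kappa^{1/2}\Big(\sum_i(-1)^{p_i}\big(\psi_{u_i}-(f|u_i)\big)\varphi^i+\sum_l\beta_lq^l\Big).
\end{equation}
Hence $D\bd_f\equiv0$, and $D$ anticommutes with $Q_f$.

For the Dynkin grading, $d$ is the element that defines the SUSY BRST complex of \cite{MRS}, up to the sign conventions for the generators (cf.\ \cite[Remark 3.1]{GSS}). The superfields are $\bar a=\kappa^{1/2}\psi_a$, $\varphi^i$ and $\kappa^{1/2}\beta_i$, and the odd nilpotent element is $\kappa^{1/2}f$. A rescaling of $f$ is induced by an automorphism $t^{2\ad x}$, $t\in\C^\times$. Thus
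\begin{equation*}
W^k(\bar\g,f)\simeq H^\bullet(\cC^k,Q_f)\qquad(k\ne-h^\vee).
\end{equation*}
At $k=-h^\vee$, the generators $\bar a$ of $V^k(\bar\g)$ commute with each other, and the complex of \cite{MRS} is no longer $\cC^k$. The only property of $W^{-h^\vee}(\bar\g,f)$ that we need is that it has a SUSY structure.

\begin{rem}\label{rem:Dynkin}
The Jacobi identity gives $[F,f]=0$ for $f\in\cS(F)$. Suppose that $F\neq0$ and that $(E,2x,F)$ is an $\mathfrak{sl}_2$-triple. Then $f$ and $[E,f]$ span a two-dimensional $\mathfrak{sl}_2$-module. The bracket maps its symmetric square onto the span of $E,x,F$, because $[f,f]=-2F$. So these five elements span a copy of $\mathfrak{osp}(1|2)$, whose centralizer is $\g_0^f$.
\end{rem}

\section{BRST complexes vs.\ SUSY BRST complexes}\label{sec:complex}

In this section $f\in\cS(F)$, and $k$ is arbitrary.

\subsection{Decomposition of the free fields}
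For $a,b\in\g_{1/2}$, invariance of the form and $(\ad f)^2=-\ad F$ give
\begin{equation*}
([b,f]|[a,f])=(b|[f,[a,f]])=(-1)^{p(a)}(b|[F,a])=(F|[a,b]).
\end{equation*}
So $a\mapsto[a,f]$ embeds $\g_{1/2}$ as a nondegenerate subspace of $\g_0$. Its orthogonal complement is $\g_0^f$, since $([a,f]|c)=(a|[f,c])$. Thus we have an orthogonal decomposition
\begin{equation}\label{eq:g0}
\g_0=[\g_{1/2},f]\oplus\g_0^f,
\end{equation}
and we may identify $\Phi_a$ with $\psi_{[a,f]}$ for $a\in\g_{1/2}$. This gives an equality of vertex algebras
\begin{equation}\label{eq:split}
\cC^k=C^k(\g,F)\otimes\cF(\g_0^f)\otimes K,\qquad K=\cF(\n\oplus\n_-)\otimes\bGh.
\end{equation}
In particular, $d_F$ is an element of $\cC^k$. Put
\begin{equation*}
\delta=-\sum_i\psi_{u_i}\gamma^i\in K.
\end{equation*}
Clearly $[\delta_\lambda\delta]=[d_F{}_\lambda\delta]=0$. As a vector space, $K$ is the polynomial superalgebra in the creation modes of its generators. Let $K_+$ be the span of the nonconstant monomials.

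\begin{lem}\label{lem:homotopy}
There is an odd operator $\eta$ on $K$ of charge $-1$, commuting with $\partial$, such that $\delta_{(0)}\eta+\eta\delta_{(0)}$ is the identity on $K_+$ and zero on $\vac$. Hence $H^\bullet(K,\delta_{(0)})=\C\vac$.
\end{lem}

\begin{proof}
The operator $\delta_{(0)}$ sends $\beta_i$ to $-\psi_{u_i}$ and $\psi_{u^i}$ to $-(-1)^{p_i}\gamma^i$, and it kills $\psi_{u_i}$ and $\gamma^i$. Both $\delta_{(0)}$ and $\partial$ are derivations of the polynomial superalgebra $K$. Let $\eta_0$ be the odd derivation of this superalgebra which commutes with $\partial$, inverts the two assignments above, and kills $\beta_i$ and $\psi_{u^i}$. Then $\delta_{(0)}\eta_0+\eta_0\delta_{(0)}$ acts by $n$ on monomials of degree $n$. Put $\eta=\eta_0/n$ in degree $n>0$, and $\eta\vac=0$.
\end{proof}

Since $\psi_f$ is even, of weight $1$ and charge $0$, the operator $\sigma=\exp(-(\psi_f)_{(0)})$ is an automorphism of $\cG$ preserving weight and charge. We extend automorphisms of $\cG$ to $\cC^k$ by the identity on $V^k(\g)$.

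\begin{lem}\label{lem:shift}
We have $\sigma(\psi_a)=\psi_a+(f|a)$ and $\sigma(\bd_f)=d_F+\delta+r_1$, where
\begin{equation*}
r_1=\sum_i(-1)^{p_i}\theta_{u_i}\varphi^i+\Theta+\sum_{m_i\ge1}\varphi^i\psi_{[u_i,f]}.
\end{equation*}
\end{lem}

\begin{proof}
We have $(\psi_f)_{(0)}\psi_a=(a|f)=-(f|a)$. By \eqref{eq:theta} and skew-symmetry, $(\psi_f)_{(0)}\theta_a=\psi_{[f,a]}$. Hence $(\psi_f)_{(0)}^2\theta_a=-([f,f]|a)=2(F|a)$, and
\begin{equation*}
\sigma(\theta_a)=\theta_a+(-1)^{p(a)}\psi_{[a,f]}+(F|a).
\end{equation*}
Substitute these formulas in \eqref{eq:df} and compare with \eqref{eq:dF}.
\end{proof}

\subsection{The isomorphism of complexes}
It remains to remove $r_1$. We call the number of factors $\varphi^i$ minus the number of factors $\varphi_i$ the \emph{$\varphi$-degree}. Let $\Lambda=\bigoplus_{m\ge0}\Lambda^m$ be the commutative vertex algebra generated by the $\varphi^i$, graded by the $\varphi$-degree, and put
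\begin{equation*}
\cA^m=\Lambda^m\otimes\cF(\g_0)\otimes K\subset\cG.
\end{equation*}

\begin{thm}\label{thm:gauge}
There are even elements $X_m\in\cA^m$, $m=1,2,3$, of weight $1$ and charge $0$, whose zero modes are locally nilpotent on $\cG$, such that the automorphism
\begin{equation*}
\rho=e^{(X_3)_{(0)}}e^{(X_2)_{(0)}}e^{(X_1)_{(0)}}\sigma
\end{equation*}
satisfies $\rho(\bd_f)\equiv d_F+\delta$. The elements $X_m$ do not depend on $k$.
\end{thm}

\begin{proof}
We use a second conformal weight $\Delta^\circ$ on $\cC^k$. It is $1$ on $\g$ and on $\varphi_i$, it is $\frac12$ on $\psi_a,\beta_i,\gamma^i$, and it is $0$ on $\varphi^i$. Let $\cG(w,n)\subset\cG$ be spanned by the monomials with $\Delta=w$ and $\Delta^\circ\le n$. This space is finite-dimensional. Indeed, the bound on $\Delta^\circ$ bounds the number of derivatives and of factors other than $\varphi^i$, while each $\varphi^i$ adds at least $\frac12$ to $\Delta$.

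Put $\cB^m=\cA^m\cap\cG(1,1)$. The elements $d_F$ and $\delta$ have $\Delta=1$ and $\Delta^\circ\le1$. On the generators of $\bigoplus_m\cA^m$, the derivation $(d_F)_{(0)}$ sends $\varphi^l$ to $q^l$, sends $\psi_a$ to a linear combination of the $\varphi^i$, and kills $\beta_i$ and $\gamma^i$. The operator $\eta$, extended to $\cC^k$ by \eqref{eq:split}, preserves both weights. Therefore
\begin{equation}\label{eq:B}
\delta\in\cB^0,\qquad\cB^m{}_{(0)}\cB^n\subset\cB^{m+n},\qquad(d_F)_{(0)}\cB^m\subset\cB^{m+1},\qquad\eta\cB^m\subset\cB^m.
\end{equation}
If $X\in\cB^m$ is even and $m\ge1$, then $X_{(0)}$ preserves each $\cG(w,n)$ and raises the $\varphi$-degree. So it is a locally nilpotent derivation, and $e^{X_{(0)}}$ is an automorphism of $\cG$.

We construct inductively automorphisms $\rho_m$, $m\geq1$, such that
\begin{equation}\label{eq:induction}
\rho_m(\bd_f)\equiv d_F+\delta+r_m+r',\qquad r_m\in\cB^m,\quad r'\in\bigoplus_{n>m}\cB^n,
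\end{equation}
with $r_m$ and $r'$ odd and of charge $1$. By Lemma \ref{lem:shift}, we can take $\rho_1=\sigma$.

Assume \eqref{eq:induction}. We claim that
\begin{equation}\label{eq:Kplus}
r_m\in\Lambda^m\otimes\cF(\g_0)\otimes K_+.
\end{equation}
For $m=1$, each monomial of $r_1$ contains either some $\beta_l$ or some $\psi_u$ with $u\in\n$. For the terms with $\theta_{u_i}$, this holds because $\theta_{u_i}$ is a sum of products $\psi_b\psi_c$ in which the degrees of $b$ and $c$ add up to $m_i>0$. For $m\ge2$, the $K$-component of $r_m$ has charge $1-m\ne0$. This proves \eqref{eq:Kplus}.

The right-hand side of \eqref{eq:induction} has zero bracket with itself in $\cC^k/\partial\cC^k$, and so does $d_F+\delta$. Taking the component of $\varphi$-degree $m$ and using \eqref{eq:B}, we get $\delta_{(0)}r_m\equiv0$. Put $X_m=\eta r_m\in\cB^m$. It is even and of charge $0$. Since $\eta$ commutes with $\partial$, Lemma \ref{lem:homotopy} and \eqref{eq:Kplus} give
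\begin{equation*}
(X_m)_{(0)}\delta\equiv-\delta_{(0)}X_m=-r_m+\eta\delta_{(0)}r_m\equiv-r_m.
\end{equation*}
Now apply $e^{(X_m)_{(0)}}$ to \eqref{eq:induction}. The term $(X_m)_{(0)}\delta$ cancels $r_m$. By \eqref{eq:B} and skew-symmetry, all other new terms lie in $\bigoplus_{n>m}\cB^n$ modulo $\partial\cC^k$. So $\rho_{m+1}=e^{(X_m)_{(0)}}\rho_m$ satisfies \eqref{eq:induction} for $m+1$. The new terms are computed by the operations in \eqref{eq:B}, none of which involves $k$.

Finally, a monomial of charge $1$ in $\cA^n$ has at least $n-1$ factors $\beta_i$, so it has $\Delta^\circ\ge\frac{n-1}2$. Hence $\cB^n$ has no nonzero element of charge $1$ when $n\ge4$, and $\rho=\rho_4$ is the required automorphism.
\end{proof}

\begin{cor}\label{cor:functor}
For every $k\in\C$, the map $\rho$ induces an isomorphism of graded vertex algebras
\begin{equation}\label{eq:algiso}
H^\bullet(\cC^k,Q_f)=H^0(\cC^k,Q_f)\simeq W^k(\g,F)\otimes\cF(\g_0^f).
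\end{equation}
For every $V^k(\g)$-module $M$ and $n\in\Z$, it induces an isomorphism
\begin{equation*}
H_f^n\big(M\otimes\cF(\g)\big)\simeq H_F^n(M)\otimes\cF(\g_0^f)
\end{equation*}
of modules over \eqref{eq:algiso}, natural in $M$.
\end{cor}

\begin{proof}
The bijection $1\otimes\rho$ of $M\otimes\cG$ preserves the charge and intertwines the field of each $c\in\cC^k$ with the field of $\rho(c)$. By Theorem \ref{thm:gauge}, it intertwines $Q_f$ with $Q_F+\delta_{(0)}$. Now use \eqref{eq:split}, the K\"unneth formula, Lemma \ref{lem:homotopy} and Theorem \ref{thm:KW}(1).
\end{proof}

\begin{rem}
Let $\kappa\neq0$, and let $N$ be a $V^k(\bar\g)$-module with a lower bounded grading in which $\bar a_{(n)}$ has degree $-n-\frac12$. By the algebraic Stone--von Neumann theorem, $N=M\otimes\cF(\g)$, where $M$ is the joint kernel of the $\bar a_{(n)}$, $n\ge0$. So Corollary \ref{cor:functor} applies to all such modules, including the simple quotient $L_k(\g)\otimes\cF(\g)$ of $V^k(\bar\g)$. Every vanishing or exactness theorem for $H_F$ thus yields one for $H_f$.
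\end{rem}

\section{Supersymmetries at non-critical levels}\label{sec:class}

In this section $\kappa\ne0$. For a quadratic superspace $U$, let $A=W\otimes\cF(U)$. We write $L$ also for its total conformal vector. This is harmless in $R_A$, where the conformal vector of $\cF(U)$ vanishes. Note that the kernel of $A_{3/2}\to R_A$ consists of the elements $\partial\psi_u$. So the zero mode of an element of $A_{3/2}$ depends only on its image in $R_A$.

\subsection{Superconformal vectors}

\begin{lem}\label{lem:inner}
An element $G\in A_{3/2}$ with $L_1G=0$ is determined by $G_{(0)}$. Every supersymmetry $D$ of $A$ is the zero mode of such an element $G$, and
\begin{equation*}
[L_\lambda G]=(\partial+\tfrac32\lambda)G,\qquad[G_\lambda G]=2L+\tfrac c3\lambda^2,
\end{equation*}
where $c$ is the central charge of $L$.
\end{lem}

\begin{proof}
For $v\in A_w$, skew-symmetry gives
\begin{equation}\label{eq:skew}
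v_{(0)}L=\partial\Big((w-1)v-\tfrac12\partial L_1v+\tfrac16\partial^2L_2v-\cdots\Big).
\end{equation}
For $G$ as in the first claim, this reads $G_{(0)}L=\frac12\partial G$. Since $\partial$ is injective in positive weights, the first claim follows.

Let $v=DL\in A_{5/2}$. Then $v_{(0)}=[D,\partial]=0$ and $v_{(1)}=[D,L_0]=-\frac12D$. By \eqref{eq:skew}, $v=\frac12\partial G$ for some odd $G\in A_{3/2}$, and so $D=G_{(0)}$. Now \eqref{eq:skew} for $G$ gives $\partial^2L_1G=0$, so $G$ is primary. From $\partial L=Dv=\frac12\partial DG$ we get $G_{(0)}G=2L$. Applying $L_2$ to this equality gives $G_{(2)}G=\frac{2c}3$, and skew-symmetry gives $G_{(1)}G=0$.
\end{proof}

Let $f\in\cS(F)$. The derivation $D$ of Section \ref{subsec:SUSYcomplex} acts on $H^0(\cC^k,Q_f)$. By \eqref{eq:algiso}, it defines a supersymmetry $D_f$ of $W\otimes\cF(\g_0^f)$. Let $\{b_r\},\{b^r\}$ be dual bases of $\g_0^f$, and let $\theta^f_b\in\cF(\g_0^f)$ be the currents \eqref{eq:theta} of the Lie superalgebra $\g_0^f$.

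\begin{prop}\label{prop:formula}
The superconformal vector of $D_f$ is
\begin{equation}\label{eq:Gf}
G_f=\frac1{\sqrt{k+h^\vee}}\Big(\J f+\sum_r\psi_{b^r}\big(\J{b_r}+\tfrac13\theta^f_{b_r}\big)-\sum_r\epsilon(b_r)\,\partial\psi_{b^r}\Big).
\end{equation}
For the Dynkin grading, the last sum vanishes. If $\g_0^f=0$, then $G_f=\kappa^{-1/2}\J f$.
\end{prop}

\begin{proof}
We first correct the element $G^\cC$ of \eqref{eq:Gprime} to a cocycle; for the Dynkin grading, an explicit cocycle is given in \cite[Theorem 4.6]{Song}. By skew-symmetry and \eqref{eq:Dd}, $Q_fG^\cC\equiv D\bd_f\equiv0$. So $Q_fG^\cC=\partial y$ with $y$ of charge $1$. Then $\partial Q_fy=0$, whence $Q_fy=0$. By \eqref{eq:algiso}, $y=Q_fz$ with $z$ of charge $0$ and weight $\frac12$. Thus $G^\cC-\partial z$ is a cocycle with zero mode $D$. Let $G\in W\otimes\cF(\g_0^f)$ be the class of $\rho(G^\cC-\partial z)$. Then $D_f=G_{(0)}$.

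To compute $G$, we use \eqref{eq:split} to extend $\ev$ to a map $\cC^k\to P\otimes R_{\cF(\g_0^f)}$, multiplicative on $R_{\cC^k}$, which fixes $\psi_b$ for $b\in\g_0^f$ and kills the generators of $K$. It vanishes on the image of $Q_F+\delta_{(0)}$. It also vanishes on the image of each derivation $(X_m)_{(0)}$. Indeed, this derivation kills $\g$, sends $\varphi_i$ to an element of charge $-1$, and sends all other generators into $\bigoplus_{n\ge1}\cA^n$. Hence $\ev\circ\rho=\ev\circ\sigma$, and
\begin{equation*}
\ev(G)=\ev(\sigma G^\g).
\end{equation*}
Now set all $\Phi_a$ equal to zero. Then $\psi_a$ is sent to zero for every $a$ orthogonal to $\g_0^f$. By \eqref{eq:KT}, Lemma \ref{lem:shift} and $\sum_r(f|a^r)a_r=f$, we obtain
\begin{equation*}
\kappa^{1/2}\ev(G)\big|_{\Phi=0}=f+\sum_r\psi_{b^r}\big(b_r+\tfrac13\theta^f_{b_r}\big).
\end{equation*}
Here the shift $\sigma$ does not affect the cubic term, since a polynomial of weight $\frac32$ in the $\psi_b$, $b\in\g_0^f$, is homogeneous of degree three. On the other hand, $\ev(\J a)|_{\Phi=0}=a$ for $a\in\g_0^F\oplus\g^F_{-1/2}$, by weight. So this formula determines the image of $G$ in $R_{W\otimes\cF(\g_0^f)}$, and that image is the image of $G_f$. Hence $D_f=(G_f)_{(0)}$.

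By Lemma \ref{lem:inner}, it remains to check $L_1G_f=0$. This follows from $L_1\J f\in W_{1/2}=0$, $[L_1,(\psi_b)_{(-1)}]=0$, $L_1\partial\psi_b=\psi_b$ and Theorem \ref{thm:KW}(4).

For the Dynkin grading, an element $b\in\g_0^F$ commutes with the $\mathfrak{sl}_2$-triple, so $(b|x)=0$. Moreover, the $\g_0^F$-module $\g_{-j}$ is both isomorphic and dual to $\g_j$, so $\str_{\g_j}(\ad b)=0$. Thus $\epsilon=0$.
\end{proof}

A formula for this vector in terms of the superfields of the SUSY complex appears in \cite[Section 4.2]{MR}. Formula \eqref{eq:Gf} instead uses the generators of the ordinary W-algebra.

\subsection{Classification}

\begin{thm}\label{thm:class}
Let $k\ne-h^\vee$, and let $U$ be a quadratic superspace. Consider the triples $(f,\jmath,D')$, where $f\in\cS(F)$, $\jmath\colon\g_0^f\to U$ is an even isometric embedding, and $D'$ is a supersymmetry of $\cF(U')$ for $U'=\jmath(\g_0^f)^\perp$. Identify $W\otimes\cF(U)$ with $\big(W\otimes\cF(\g_0^f)\big)\otimes\cF(U')$ by means of $\jmath$. Then
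\begin{equation*}
(f,\jmath,D')\longmapsto D_f\otimes1+1\otimes D'
\end{equation*}
is a bijection onto the set of supersymmetries of $W\otimes\cF(U)$.
\end{thm}

If $U'=0$, then $\cF(U')=\C$ has the unique supersymmetry $D'=0$.

\begin{proof}
Each triple gives a supersymmetry, since the two summands anticommute. Conversely, let $D$ be a supersymmetry of $A=W\otimes\cF(U)$, and let $G$ be its superconformal vector. Take dual bases $\{e_r\},\{e^r\}$ of $U$. In $R_A=R_W\otimes R_{\cF(U)}$, we can write uniquely
\begin{equation*}
\kappa^{1/2}G=\J f+T+\Omega,\qquad T=\sum_r\J{\iota e_r}\psi_{e^r},
\end{equation*}
where $f\in\g^F_{-1/2}$ is odd, $\iota\colon U\to\g_0^F$ is an even linear map, and $\Omega$ is a cubic polynomial in the $\psi_u$. We have $\{T,T\}=\sum_r\J{\iota e^r}\J{\iota e_r}+T_2$, where $T_2$ has degree two in the $\psi_u$ and depends only on $T$. The components of degree $0$, $1$ and $2$ in the $\psi_u$ of the equation $\{G,G\}=2L$ are
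\begin{align}
\{\J f,\J f\}+\sum_r\J{\iota e^r}\J{\iota e_r}&=2\kappa L,\label{eq:deg0}\\
\{\J f,T\}&=0,\label{eq:deg1}\\
T_2+2\{T,\Omega\}&=0.\label{eq:deg2}
\end{align}

\emph{Step 1: the element $f$.} Apply $\ell$ to \eqref{eq:deg0}. By Lemma \ref{lem:ev}, we get $[f,f]=-2F$, that is, $f\in\cS(F)$. Equation \eqref{eq:deg1} says that $\{\J f,\J{\iota e_r}\}=0$ for all $r$. Applying $\ell$ again, we get $\iota(U)\subset\g_0^f$.

\emph{Step 2: the embedding $\jmath$.} Since $f\in\cS(F)$, the vector $G_f$ of Proposition \ref{prop:formula} is defined. It satisfies \eqref{eq:deg0} with the same $f$, and with $(U,\iota)$ replaced by $(\g_0^f,\mathrm{id})$. Subtract the two equations. Since $R_W$ is a polynomial superalgebra on the $\J a$, we obtain an equality of supersymmetric tensors
\begin{equation*}
\sum_r\iota e^r\otimes\iota e_r=\sum_rb^r\otimes b_r.
\end{equation*}
Define $\jmath\colon\g_0^f\to U$ by $(\jmath b|u)=(b|\iota u)$. Applying $(b|\,\cdot\,)$ to the first tensor factor gives $\iota\jmath b=b$. Hence $\jmath$ is isometric and $U'=\Ker\iota$. Choosing bases adapted to $U=\jmath(\g_0^f)\oplus U'$, we see that
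\begin{equation*}
T=\sum_r\J{b_r}\psi_{\jmath b^r}.
\end{equation*}

\emph{Step 3: the supersymmetry $D'$.} Regard $G_f$ as an element of $A$ by means of $\jmath$. By Step 2, $\kappa^{1/2}G_f=\J f+T+\Omega_f$ in $R_A$, for a cubic polynomial $\Omega_f$. Both $\Omega$ and $\Omega_f$ satisfy \eqref{eq:deg2}, so
\begin{equation*}
0=\{T,\Omega-\Omega_f\}=\sum_r\J{b_r}\{\psi_{\jmath b^r},\Omega-\Omega_f\}.
\end{equation*}
Each bracket on the right must vanish. Hence $\Omega-\Omega_f$ involves only the $\psi_u$ with $u\in U'$. Therefore $D=D_f\otimes1+1\otimes D'$, where $D'$ is the zero mode of an odd element of $\cF(U')_{3/2}$. Restricting $D^2=\partial$ to $\cF(U')$ shows that $D'$ is a supersymmetry. This proves surjectivity.

Finally, the superconformal vector attached to a triple is the sum of $G_f$ and an element of $\cF(U')$, since the proof of Lemma \ref{lem:inner} applies to $\cF(U')$ as well. By \eqref{eq:Gf}, the construction above recovers $f$ and $\jmath$, and then $D'$. This proves injectivity.
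\end{proof}

\begin{rem}
The condition on the weight of $D$ cannot be dropped from Theorem \ref{thm:class}. For $\dim U=(2|2)$, the algebra $\cF(U)$ is generated by one quadruple $\varphi_i,\varphi^i,\beta_i,\gamma^i$. The SUSY structure on it from Section \ref{subsec:SUSYcomplex} is not homogeneous when all four fields have weight $\frac12$. We do not classify inhomogeneous SUSY structures at non-critical levels.
\end{rem}

\begin{example}
Let $\g=\mathfrak{spo}(2|m)$, $m\geq1$, and let $F$ be a nonzero nilpotent element of $\mathfrak{sp}_2$, with the Dynkin grading. Then $\g_0=\C x\oplus\mathfrak{so}_m$, the space $\g_{-1/2}\simeq\C^m$ is odd, $\cS(F)$ is an affine quadric, and $\g_0^f\simeq\mathfrak{so}_{m-1}$. At every non-critical level, the least number of free fields of weight $\frac12$ that must be adjoined to $W^k(\g,F)$ to obtain a supersymmetry is therefore $\binom{m-1}2$. For $m=3$, this is the single fermion of the $N=3$ superconformal algebra \cite{GS,KW}.
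\end{example}

\section{The critical level}\label{sec:crit}

A SUSY structure preserves the center of a vertex algebra. We show that the center of $W$ is too small to carry one. As in \cite{AM} for Lie algebras, we study it through the associated graded Poisson vertex algebra.

\subsection{Parity of the center}
In this subsection $k$ is arbitrary. Let $y_1,\dots,y_n$ be the free generators $\J a$ of $W$ for a homogeneous basis of $\g^F$, ordered so that $y_1,\dots,y_t$ are the odd ones. For $i,j\le t$, let $\pi_{ij}\in\C[y_{t+1},\dots,y_n]$ be obtained from $\{y_i,y_j\}\in R_W$ by setting the odd generators equal to zero.

\begin{lem}\label{lem:det}
The polynomial $\det(\pi_{ij})$ is nonzero.
\end{lem}

\begin{proof}
Let $\h\subset\g_0$ be a Cartan subalgebra of $\g_{\bar0}$ containing $x$. Since $\g$ is basic, there is $h\in\h$ such that $\ad h$ is invertible on $\g_{\bar1}$. Let $\xi\colon P\to\C$ be the algebra homomorphism with $\xi(a)=(h|a)$ and $\xi(\Phi_a)=0$. It suffices to show that the matrix $\big(\xi\{\ev y_i,\ev y_j\}\big)_{i,j\le t}$ is invertible.

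Let $Y$ be the odd part of $\g_{\le0}\oplus\Phi_{\g_{1/2}}$. For odd $a\in\g^F$, let $\nabla a\in Y$ be the differential of $\ev(\J a)$ at $\xi$, that is, $\ev(\J a)-\nabla a\in(\Ker\xi)^2$. By the Leibniz rule,
\begin{equation*}
\xi\{\ev\J a,\ev\J b\}=\xi\{\nabla a,\nabla b\}.
\end{equation*}
The form $\xi\{\cdot,\cdot\}$ on $Y$ is the orthogonal sum of $([h,a]|b)$ and $(F|[a,b])$. So its radical is $Y\cap\n_-$. By \eqref{eq:dim}, the quotient of $Y$ by this radical has the same dimension as $\g^F_{\bar1}$. It remains to show that $\nabla a\notin\n_-$ for $a\ne0$.

Suppose that $a\neq0$ and $v=\nabla a\in\n_-$. By Theorem \ref{thm:KW}(2), $v$ and $a$ have the same component of lowest degree, so $v\ne0$. Apply $\xi\otimes1$ to the equation $Q_F\J a=0$ in $R_{C_+}=P\otimes R_\Lambda$. Since $Q_F$ is a derivation, Theorem \ref{thm:KW}(3) gives
\begin{equation*}
0=(\xi\otimes1)\big(Q_FJ^{(v)}\big)=\sum_i([F-h,v]\,|\,u_i)\,\varphi^i.
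\end{equation*}
As $[F-h,v]\in\n_-$, it follows that $[h,v]=[F,v]$. Since $\ad F$ lowers the degree, $\ad h$ kills the component of $v$ of highest degree. This contradicts the choice of $h$.
\end{proof}

\begin{prop}\label{prop:center}
For every $k\in\C$, the center of $W^k(\g,F)$ is purely even.
\end{prop}

\begin{proof}
Let $\gr W$ be the Poisson vertex algebra associated with Li's filtration \cite{Li}. This filtration is finite on each weight space. Since $W$ is freely generated, $\gr W$ is the polynomial superalgebra in the variables $y_j^{(s)}=\partial^sy_j$, with $\{y_i{}_\lambda y_j\}=\{y_i,y_j\}\in R_W$.

Suppose that $W$ has a nonzero odd central element. Its symbol $z\in\gr W$ is nonzero and odd, and $\{y_i{}_\lambda z\}=0$ for all $i$. Grade $\gr W$ by the degree in the odd variables, and let $z_m$ be the lowest nonzero component of $z$. Then $m\ge1$. For $i\le t$, the component of degree $m-1$ of $\{y_i{}_\lambda z\}=0$ is
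\begin{equation*}
\sum_{j\le t}\sum_{s\ge0}\big((\lambda+\partial)^s\pi_{ij}\big)\frac{\partial z_m}{\partial y_j^{(s)}}=0.
\end{equation*}
Let $s$ be the largest integer such that $z_m$ depends on some $y_j^{(s)}$ with $j\le t$. The coefficient of $\lambda^s$ gives $\sum_{j\le t}\pi_{ij}\,\partial z_m/\partial y_j^{(s)}=0$ for all $i\le t$. By Lemma \ref{lem:det}, $\det(\pi_{ij})$ is not a zero divisor in $\gr W$. So all these partial derivatives vanish, contrary to the choice of $s$.
\end{proof}

\subsection{Absence of SUSY structures}

\begin{thm}\label{thm:crit}
Let $B$ be a nonzero vertex algebra with purely even center, for example $B=\cF(U)$. Then $W^{-h^\vee}(\g,F)\otimes B$ has no odd derivation $D$ with $D^2=\partial$. In particular, it is not isomorphic to any SUSY W-algebra, even as an ungraded vertex algebra.
\end{thm}

\begin{proof}
The vector $S$ is central in $V^{-h^\vee}(\g)$. So it is a cocycle, and its class is a central element of $W$ of weight $2$. This class is nonzero by Lemma \ref{lem:ev}, and hence $\partial S\ne0$ in $W$.

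The center of $W\otimes B$ is the tensor product of the two centers. By Proposition \ref{prop:center}, it is purely even. An odd derivation $D$ preserves the center, so it vanishes there. Thus $D^2S=0\ne\partial S$.
\end{proof}

We can now decide which W-algebras are supersymmetric without any additional fields.

\begin{cor}\label{cor:criterion}
Let $k\in\C$ and $N\ge1$. Then $W^k(\g,F)$ has $N$ pairwise anticommuting supersymmetries if and only if the following conditions hold:
\begin{enumerate}[(1)]
\item $k\ne-h^\vee$;
\item $\dim\g_0=\dim\g_{1/2}$;
\item there are odd $f_1,\dots,f_N\in\g_{-1/2}$ with $[f_i,f_j]=-2\delta_{ij}F$.
\end{enumerate}
Under (1) and (2), such tuples $(f_i)$ correspond bijectively to such tuples of supersymmetries $(D_i)$, by $D_i=\kappa^{-1/2}(\J{f_i})_{(0)}$.
\end{cor}

\begin{proof}
By \eqref{eq:g0}, $\dim\g_0^f=\dim\g_0-\dim\g_{1/2}$ for every $f\in\cS(F)$. So the case $N=1$ follows from Theorem \ref{thm:crit}, Theorem \ref{thm:class} with $U=0$, and Proposition \ref{prop:formula}. The map $v\mapsto\kappa^{-1/2}(\J v)_{(0)}$ on $\g^F_{-1/2}$ is linear, and it is injective by Lemma \ref{lem:inner}. Two supersymmetries $D_1,D_2$ anticommute if and only if $(D_1+D_2)/\sqrt2$ is a supersymmetry. By the case $N=1$, this means that $(f_1+f_2)/\sqrt2\in\cS(F)$, that is, $[f_1,f_2]=0$.
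\end{proof}

\begin{example}
Let $F$ be principal in $\g_{\bar0}$, with the Dynkin grading, and suppose that $W^k(\g,F)$ has a supersymmetry. Then $k\neq-h^\vee$, and there is $f\in\cS(F)$ with $\g_0^f=0$. By \eqref{eq:g0}, $\g_{1/2}$ is the parity reversal of $\g_0$. So \eqref{eq:dim} gives $\dim\g_0=\dim\g^F_{\bar0}=\operatorname{rank}\g$. Each irreducible $\mathfrak{osp}(1|2)$-module has a one-dimensional zero weight space, so $\dim\g^f=\dim\g_0$. Thus $f$ is a principal odd nilpotent element. Consequently, the supersymmetric principal W-algebras found in \cite{GSS} are the only ones.
\end{example}

\begin{thebibliography}{CKLSS}

\bibitem[ACF]{ACF} T. Arakawa, T. Creutzig and B. Feigin, \emph{Urod algebras and translation of W-algebras}, Forum Math. Sigma \textbf{10} (2022), e33.

\bibitem[AM]{AM} T. Arakawa and A. Moreau, \emph{Arc spaces and chiral symplectic cores}, arXiv:1802.06533.

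\bibitem[CKLSS]{CKLSS} T. Creutzig, V. Kovalchuk, A. R. Linshaw, A. Song and U. R. Suh, \emph{Universal $2$-parameter $\mathcal N=2$ supersymmetric $\mathcal W_\infty$-algebra}, arXiv:2604.20750.

\bibitem[GSS]{GSS} N. Genra, A. Song and U. R. Suh, \emph{Principal SUSY and nonSUSY W-algebras and their Zhu algebras}, arXiv preprint, February 2025.

\bibitem[GS]{GS} P. Goddard and A. Schwimmer, \emph{Factoring out free fermions and superconformal algebras}, Phys. Lett. B \textbf{214} (1988), 209--214.

\bibitem[GM]{GM} W. M. Goldman and J. J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem[HK]{HK} R. Heluani and V. G. Kac, \emph{Supersymmetric vertex algebras}, Comm. Math. Phys. \textbf{271} (2007), 103--178.

\bibitem[KRW]{KRW} V. G. Kac, S.-S. Roan and M. Wakimoto, \emph{Quantum reduction for affine superalgebras}, Comm. Math. Phys. \textbf{241} (2003), 307--342.

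\bibitem[KT]{KT} V. G. Kac and I. T. Todorov, \emph{Superconformal current algebras and their unitary representations}, Comm. Math. Phys. \textbf{102} (1985), 337--347.

\bibitem[KW]{KW} V. G. Kac and M. Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. \textbf{185} (2004), 400--458; corrigendum, \textbf{193} (2005), 453--455; arXiv:math-ph/0304011.

\bibitem[Li]{Li} H. Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys. \textbf{259} (2005), 391--411.

\bibitem[LSS]{LSS} A. R. Linshaw, A. Song and U. R. Suh, comparison theorem for SUSY and ordinary W-algebras, cited here as quoted in \cite[Section 1.3 and Theorem 3.2]{CKLSS}.

\bibitem[MR]{MR} J. O. Madsen and E. Ragoucy, \emph{Quantum Hamiltonian reduction in superspace formalism}, arXiv:hep-th/9403012.

\bibitem[MRS]{MRS} A. Molev, E. Ragoucy and U. R. Suh, \emph{Supersymmetric W-algebras}, Lett. Math. Phys. \textbf{111} (2021); arXiv:1901.06557.

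\bibitem[So]{Song} A. Song, \emph{Free field realization of supersymmetric W-algebras}, arXiv:2404.05275.

\end{thebibliography}

\end{document}
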